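\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}

\newcommand{\bbE}{\mathbb E}
\newcommand{\bbM}{\mathbb M}
\newcommand{\bbP}{\mathbb P}
\newcommand{\bbR}{\mathbb R}
\newcommand{\bbS}{\mathbb S}
\newcommand{\scF}{\mathcal F}
\newcommand{\scX}{\mathcal X}
\newcommand{\norm}[1]{\left\| #1 \right\|}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\title{LIPSCHITZ BSE'S AND A SINGLE CONTRACTION}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the existence and uniqueness theorem of Cheridito and Nam for
backward stochastic equations (BSEs). The theorem assumes that some iterate of the
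generator has a small Lipschitz constant. We observe that replacing the generator by this
iterate does not change the set of solutions. After the replacement, Doob's inequality
shows that the ordinary Picard map is a contraction, and no auxiliary forward equation has
to be solved. The proof covers all exponents $p\in(1,\infty]$. It gives the original bounds
on the Lipschitz constant for $p=2$ and $p=\infty$, and slightly better ones otherwise.
We also show that the bounds for $p=2$ and $p=\infty$ are optimal.
\end{abstract}

\section{Introduction}

This paper is concerned with the backward stochastic equation (BSE)
\begin{equation}\label{bseintro}
Y_t+F_t(Y,M)+M_t=\xi+F_T(Y,M)+M_T,\qquad 0\le t\le T,
\end{equation}
introduced by Cheridito and Nam (2017). The data are a terminal condition
$\xi\in L^p(\scF_T)^d$ and a generator $F$, and the unknowns are an adapted process $Y$
and a martingale $M$. The generator may be any process-valued function of the pair $(Y,M)$.
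Therefore \eqref{bseintro} covers the backward stochastic differential equations (BSDEs)
of Pardoux and Peng (1990), the backward dynamics of Liang et al.\ (2011) and the
time-delayed equations of Delong and Imkeller (2010).

The main existence and uniqueness result for \eqref{bseintro} is Theorem 3.1 of Cheridito
and Nam (2017), on which all of their results for Lipschitz BSDEs rest. It states that
there is exactly one solution if a certain iterate $F^{(k)}$ of $F$ is Lipschitz with a
constant smaller than
\begin{equation}\label{cp}
c_2=\frac15,\qquad c_\infty=\frac14,\qquad
c_p=\frac{p-1}{4p-1}\quad\mbox{for the remaining }p\in(1,\infty).
\end{equation}
The generator $F$ itself need not have a small Lipschitz constant, so the usual Picard
map need not be a contraction. The original proof nests two fixed point problems.
First, a forward equation is solved for every initial value and every martingale.
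Its solutions define a map $G$ on $L^p(\scF_T)^d$, whose fixed points are shown to
correspond to the solutions of the BSE. Then a stability estimate for the forward equation
is derived and used to prove that $G$ is a contraction. Guo et al.\ (2020) work with the
same forward equation and the same map $G$ in their extension to random normed modules.

Our approach is to change the generator. The BSEs with generators $F$ and $F^{(k)}$ turn
out to have the same solutions, for a reason that takes one line, and the second of them
can be solved by plain Picard iteration. This removes the inner fixed point problem, its
stability estimate and the passage through $G$. What remains is Doob's inequality and one
application of Banach's theorem.

Both ingredients have precedents. Freezing the generator goes back to Pardoux and Peng
(1990). The explicit solution of the frozen equation on a general filtration, and its
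$L^2$-estimate with the constants $3$ and $2$, are taken from Liang et al.\ (2011), which
is the closest earlier argument. The comparison of $F$ with $F^{(k)}$ uses the classical
fact that a map commutes with its iterates; see e.g.\ Bryant (1968). Cheridito and Nam use
this fact in their Lemma 2.5 to solve the forward equation. The contribution here is to
apply it to the BSE itself, so that the forward equation never has to be solved.

The paper is organized in two further sections. Section \ref{sec:fp} fixes the setting and
splits a BSE into a fixed point equation and a terminal constraint. As a by-product, this
gives a brief proof of the correspondence between solutions and fixed points of $G$
(Theorem 2.3 of Cheridito and Nam, 2017). Section \ref{sec:lip} proves the existence and
uniqueness theorem and examines the optimality of the constants. We do not revisit the
compactness results of Cheridito and Nam for non-Lipschitz equations.

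\section{BSEs and fixed points in $\bbS^p\times\bbM^p_0$}\label{sec:fp}

Let $T\in\bbR_+$ and $p\in(1,\infty]$, and let $(\Omega,\scF,(\scF_t)_{t\in[0,T]},\bbP)$
satisfy the usual conditions. Martingales are taken right-continuous with left limits
(RCLL), and indistinguishable processes are identified. We write $\bbE_t$ for
$\bbE[\,\cdot\,|\scF_t]$ and use the following Banach spaces:
\begin{itemize}
\item $L^p(\scF_t)^d$: the $\scF_t$-measurable random vectors in $\bbR^d$ whose Euclidean
length has finite $L^p$-norm $\norm{\cdot}_p$;
\item $\bbS^p$: the adapted RCLL processes in $\bbR^d$ for which
$\norm{Y}_{\bbS^p}:=\norm{\sup_t|Y_t|}_p$ is finite;
\item $\bbS^p_0$ and $\bbM^p_0$: the closed subspaces of processes, respectively
martingales, that start at $0$;
\item $\scX:=\bbS^p\times\bbM^p_0$, normed by
$\norm{(Y,M)}:=\norm{Y}_{\bbS^p}+\norm{M}_{\bbS^p}$.
\end{itemize}
Put $q:=p/(p-1)$, with $q:=1$ for $p=\infty$. Doob's inequality states that
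$\norm{N}_{\bbS^p}\le q\norm{N_T}_p$ for every martingale $N$ with $N_T\in L^p(\scF_T)^d$.
Throughout, $\xi\in L^p(\scF_T)^d$ is given.

\begin{definition}
A generator is a mapping $F:\scX\to\bbS^p_0$. We call $(Y,M)\in\scX$ a solution of the
BSE with generator $F$ if
\begin{equation}\label{bse}
Y_t+F_t(Y,M)+M_t=\xi+F_T(Y,M)+M_T\quad\mbox{for all }t\in[0,T].
\end{equation}
\end{definition}

To a generator $F$ we attach the map
\[
\Theta_F:\scX\to\scX,\qquad \Theta_F(Y,M):=\bigl(Y_0-F(Y,M)-M,\;M\bigr).
\]

\begin{lemma}\label{lem:split}
A pair $(Y,M)\in\scX$ solves \eqref{bse} if and only if it is a fixed point of $\Theta_F$
and $Y_T=\xi$.
\end{lemma}

\begin{proof}
Both conditions say that the process $Y+F(Y,M)+M$, which starts at $Y_0$, is constant in
time and that $Y_T=\xi$.
\end{proof}

The iterates of Cheridito and Nam are $F^{(k)}(Y,M):=F(Y^{(k,M)},M)$, where
$Y^{(1,M)}:=Y$ and $Y^{(j+1,M)}:=Y_0-F(Y^{(j,M)},M)-M$. The map $\Theta_F$ changes neither
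$Y_0$ nor $M$. So $(Y^{(k,M)},M)=\Theta_F^{k-1}(Y,M)$, and one more application of
$\Theta_F$ gives
\begin{equation}\label{power}
\Theta_F^k(Y,M)=\bigl(Y_0-F^{(k)}(Y,M)-M,\;M\bigr)=\Theta_{F^{(k)}}(Y,M).
\end{equation}

The rest of this section is not needed for Section \ref{sec:lip}. Following Cheridito and
Nam, we say that $F$ satisfies (S) if the forward equation $Y=y-F(Y,M)-M$ has exactly one
solution $Y\in\bbS^p$ for each $(y,M)\in L^p(\scF_0)^d\times\bbM^p_0$. In this case, for
$V\in L^p(\scF_T)^d$, let $M^V_t:=\bbE_0V-\bbE_tV$, and let $Y^V$ be the solution belonging
to $(\bbE_0V,M^V)$. Define
\[
\phi(V):=(Y^V,M^V),\qquad G(V):=\xi+F_T(\phi(V)),\qquad \pi(Y,M):=Y_0-M_T .
\]

\begin{theorem}[Cheridito and Nam, 2017, Theorem 2.3]\label{thm:fix}
If $F$ satisfies {\rm (S)}, then $\pi\circ\phi$ is the identity on $L^p(\scF_T)^d$, and
$\phi$ maps the fixed points of $G$ bijectively onto the solutions of \eqref{bse}, with
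inverse $\pi$. In particular, $V$ is the only fixed point if and only if $\phi(V)$ is the
only solution.
\end{theorem}

\begin{proof}
Condition (S) means that $(Y,M)\mapsto(Y_0,M)$ is a bijection from the fixed points of
$\Theta_F$ onto $L^p(\scF_0)^d\times\bbM^p_0$. This space is mapped bijectively onto
$L^p(\scF_T)^d$ by $(y,M)\mapsto y-M_T$, with inverse $V\mapsto(\bbE_0V,M^V)$. Hence
$\phi$ is a bijection from $L^p(\scF_T)^d$ onto the fixed points of $\Theta_F$, with
inverse $\pi$. At time $T$ the forward equation reads $G(V)-V=\xi-Y^V_T$, and the claim
follows from Lemma \ref{lem:split}.
\end{proof}

\section{Well-posedness under a Lipschitz assumption}\label{sec:lip}

\subsection{Existence and uniqueness}

Set $L_2:=5$ and $L_p:=2q+2$ for $p\ne2$. Then $1/L_p=c_p$ for $p\in\{2,\infty\}$, and
\[
\frac1{L_p}=\frac{p-1}{4p-2}>c_p\quad\mbox{for all other }p.
\]
So the following result contains Theorem 3.1 of Cheridito and Nam (2017).

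\begin{theorem}\label{thm:main}
Let $F$ be a generator such that, for some $k\ge1$ and some $C<1/L_p$,
\begin{equation}\label{lip}
\bigl\|F^{(k)}(x)-F^{(k)}(x')\bigr\|_{\bbS^p}\le C\norm{x-x'}
\quad\mbox{for all }x,x'\in\scX.
\end{equation}
Then the BSE \eqref{bse} has exactly one solution in $\bbS^p\times\bbM^p_0$.
\end{theorem}

\begin{proof}
Step 1: The BSEs with generators $F$ and $F^{(k)}$ have the same solutions.\\
Write $\Theta=\Theta_F$. By Lemma \ref{lem:split} and \eqref{power}, it suffices to show
that $\Theta^kx=x$ implies $\Theta x=x$, the converse being clear. The pairs $x$ and
$\Theta x$ have the same initial value and the same martingale. So if $\Theta^kx=x$, then
\eqref{power} and \eqref{lip} give
\[
\norm{\Theta x-x}=\bigl\|\Theta^k(\Theta x)-\Theta^kx\bigr\|
=\bigl\|F^{(k)}(\Theta x)-F^{(k)}(x)\bigr\|_{\bbS^p}\le C\norm{\Theta x-x}.
\]
Since $C<1$, this forces $\Theta x=x$.

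\medskip\noindent
Step 2: The BSE with generator $F^{(k)}$ has exactly one solution.\\
By Lemma \ref{lem:split}, the BSE with a constant generator $A\in\bbS^p_0$ says that $Y+A$
equals the martingale $Y_0-M$ and has terminal value $\xi+A_T$. Its unique solution is
therefore
\begin{equation}\label{Lambda}
\Lambda(A):=(N-A,\;N_0-N),\qquad\mbox{where }N_t:=\bbE_t(\xi+A_T).
\end{equation}
So the solutions for $F^{(k)}$ are the fixed points of $\Lambda\circ F^{(k)}:\scX\to\scX$.
For $A,A'\in\bbS^p_0$, put $B:=A-A'$ and $K_t:=\bbE_tB_T$. Then
$\Lambda(A)-\Lambda(A')=(K-B,K_0-K)$. By the triangle inequality and Doob's inequality,
both components have norm at most $(q+1)\norm{B}_{\bbS^p}$. For $p=2$, the second one
satisfies the better bound
\[
\norm{K_0-K}_{\bbS^2}\le2\norm{B_T-\bbE_0B_T}_2\le2\norm{B}_{\bbS^2}.
\]
Thus $\Lambda$ is $L_p$-Lipschitz. Since $CL_p<1$, the map $\Lambda\circ F^{(k)}$ is a
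contraction, and it has exactly one fixed point by Banach's theorem.
\end{proof}

\begin{remark}
The proof yields an explicit scheme. From any starting point, the sequence
$x_{n+1}=\Lambda(F^{(k)}(x_n))$ converges to the solution at the rate $(CL_p)^n$, and each
step needs $k$ evaluations of $F$ and one martingale of conditional expectations.
The gain over \eqref{cp} comes only from bounding $\norm{K_0-K}_{\bbS^p}$ with the constant
$q+1$ in place of $2q$. That bound could also be inserted into the original proof.
\end{remark}

\subsection{Optimality of the constants}

Example 3.1 of Delong and Imkeller (2010) and Remark 3.2 of Cheridito and Nam (2017) show
that some smallness assumption is necessary. The operator $\Lambda$ makes it possible to
quantify this. The martingale used below for $p<\infty$ is, up to a random sign, the
classical one showing that Doob's constant is sharp; see e.g.\ Dubins and Gilat (1978).

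\begin{proposition}\label{prop:sharp}
Assume that $p<\infty$ and $C>(p-1)/(3p-1)$, or that $p=\infty$ and $C>1/4$. Then there
exist a filtered probability space and a generator satisfying \eqref{lip} with $k=1$ for
which the BSE with $\xi=0$ has no solution. In particular, the bounds $1/5$ for $p=2$ and
$1/4$ for $p=\infty$ in Theorem \ref{thm:main} cannot be increased.
\end{proposition}

\begin{proof}
We take $d=1$ and $T=2$. For $\xi=0$, the map $\Lambda$ in \eqref{Lambda} is linear.
Suppose that $A\in\bbS^p_0$ is nonzero and that $\ell:=\norm{\Lambda(A)}$ satisfies
$\ell\ge\norm{A}_{\bbS^p}/C$. Then the generator
\[
F(x):=\bigl(1+\norm{x}/\ell\bigr)A
\]
is $C$-Lipschitz. A solution $x$ would satisfy $x=\Lambda(F(x))$, and hence
$\norm{x}=\ell+\norm{x}$, which is impossible. So it is enough to construct processes $A$
for which $\ell/\norm{A}_{\bbS^p}$ approaches $2q+1=(3p-1)/(p-1)$ if $p<\infty$, and $4$ if
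$p=\infty$. In both cases we use the usual augmentation of the filtration generated by $A$.

For $p<\infty$, let $\varepsilon$ be a symmetric random sign, and let $\tau$ be independent
of $\varepsilon$ and uniform on $(1,2)$. Fix $a\in(0,1/p)$, put $g(t):=(2-t)^{-a}$, and
define
\[
A_t:=\varepsilon\bigl(g(\tau)1_{\{t\ge\tau\}}-g(t)1_{\{1\le t<\tau\}}\bigr).
\]
The filtration reveals $\varepsilon$ at time $1$ and $\tau$ when it occurs. Since
$\bbE[g(\tau)\,|\,\tau>t]=g(t)/(1-a)$ for $t\in[1,2)$, one obtains
\[
N_t=\bbE_tA_2
=\varepsilon\Bigl(g(\tau)1_{\{t\ge\tau\}}+\frac{g(t)}{1-a}1_{\{1\le t<\tau\}}\Bigr).
\]
The function $g$ is continuous and increasing, and $N_0=0$. Therefore,
\[
\sup_t|A_t|=g(\tau),\qquad
\sup_t|N_0-N_t|=\frac{g(\tau)}{1-a},\qquad
\sup_t|N_t-A_t|=g(\tau)+\frac{g(\tau)}{1-a}.
\]
As $g(\tau)\in L^p$, this gives $\ell/\norm{A}_{\bbS^p}=1+2/(1-a)$, which tends to $2q+1$
as $a\uparrow1/p$.

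For $p=\infty$, let $\varepsilon$ be a random sign with mean $m\in(0,1)$, and set
$A_t:=\varepsilon(1_{\{t=2\}}-1_{\{1\le t<2\}})$. Then $N_t=m$ for $t<1$ and
$N_t=\varepsilon$ for $t\ge1$. So $\norm{A}_{\bbS^\infty}=1$ and $\ell=2+(1+m)$, which
tends to $4$ as $m\uparrow1$.
\end{proof}

\begin{remark}
For the remaining exponents, Theorem \ref{thm:main} and Proposition \ref{prop:sharp} place
the best bound that is valid on all filtered probability spaces between $(p-1)/(4p-2)$ and
$(p-1)/(3p-1)$. We do not determine its exact value.
\end{remark}

\begin{thebibliography}{9}

\bibitem{Bryant} Bryant, V.W. (1968). A remark on a fixed-point theorem for iterated
mappings. Amer. Math. Monthly 75, 399--400.

\bibitem{CN} Cheridito, P. and Nam, K. (2017). BSE's, BSDE's and fixed-point problems.
Ann. Probab. 45(6A), 3795--3828. arXiv:1410.1247.

\bibitem{DI} Delong, L. and Imkeller, P. (2010). Backward stochastic differential equations
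with time delayed generators -- results and counterexamples. Ann. Appl. Probab. 20(4),
1512--1536.

\bibitem{DG} Dubins, L.E. and Gilat, D. (1978). On the distribution of maxima of
martingales. Proc. Amer. Math. Soc. 68(3), 337--338.

\bibitem{Guo} Guo, T., Zhang, E., Wang, Y. and Guo, Z. (2020). Two fixed point theorems in
complete random normed modules and their applications to backward stochastic equations.
J. Math. Anal. Appl. 483(2), 123644. arXiv:1801.09341.

\bibitem{LLQ} Liang, G., Lyons, T. and Qian, Z. (2011). Backward stochastic dynamics on a
filtered probability space. Ann. Probab. 39(4), 1422--1448.

\bibitem{PP} Pardoux, E. and Peng, S. (1990). Adapted solution of a backward stochastic
differential equation. Systems Control Lett. 14(1), 55--61.

\end{thebibliography}
\end{document}
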